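\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\fdepth}{fdepth}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\ZZ}{\mathbb{Z}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[Arithmetical rank of monomial ideals]{The arithmetical rank of shellable complexes and of sums of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13F55, 13A15, 14M10, 05E45}
\keywords{arithmetical rank, set-theoretic complete intersections, prime filtrations, shellable complexes, edge ideals}

\begin{abstract}
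We prove that a monomial ideal $I$ of a polynomial ring $S$ in $n$ variables is generated up to radical by $n-\fdepth S/I+1$ polynomials, in every characteristic. We deduce that the arithmetical rank is not additive for sums of ideals in disjoint sets of variables, and that the defect is unbounded already for edge ideals. For a shellable complex the arithmetical rank exceeds the projective dimension by at most one, and every proper skeleton of a pure shellable complex is a set-theoretic complete intersection.
\end{abstract}
\maketitle

\section*{Introduction}

The arithmetical rank $\ara I$ of an ideal $I$ in $S=K[x_1,\ldots,x_n]$ is the least number of polynomials generating an ideal with the same radical as $I$. If it equals the height, $I$ is called a set-theoretic complete intersection. For a squarefree monomial ideal Lyubeznik \cite{Ly} showed that $\pd S/I\leq \ara I$. By a theorem of Yan \cite{Ya} the inequality can be strict. Since the work of Schmitt and Vogel \cite{SV}, equality has been established for a number of special families. Among them are almost complete intersections \cite{KTY}, Cohen--Macaulay ideals of height two \cite{Ki}, edge ideals of forests \cite{KT}, polygons in positive characteristic \cite{BT2} and, after localization, matroids \cite{Va}. The general upper bounds, see for instance \cite{KW}, depend on the generators of $I$ and their least common multiples. We know of no earlier bound in terms of the projective dimension alone which covers all shellable complexes.

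The shortage of upper bounds is also felt in a very basic question. If $I$ and $J$ are proper ideals in disjoint sets of variables, then $\ara (I+J)\leq \ara I+\ara J$. Does equality always hold? The projective dimension is additive in this situation, so the answer is yes for all squarefree monomial ideals which attain Lyubeznik's bound. To our knowledge no example of strict inequality has been given. Batavia, Pandey and Walther \cite{BPW} recently asked about the case in which $J$ is generated by one variable.

Our main result, Theorem~\ref{main}, is the inequality
\[
\ara I\leq n-\fdepth S/I+1
\]
for all proper monomial ideals $I$. Here $\fdepth$ is the combinatorial lower bound for the depth which Herzog, Vladoiu and Zheng \cite{HVZ} defined by means of prime filtrations. The inequality holds over every field, and even over $\ZZ$. The equations we construct need not be homogeneous.

The algebraic work is done in the first section. Theorem~\ref{gluing} gives a condition under which a new component can be added to an algebraic set at no cost in equations. Its proof has two steps. First the given equations are modified until all but one of them vanish on a prescribed subvariety. Then a determinantal construction of Barile and Terai \cite{BT1} applies. After inverting a monomial, the first step is a theorem of Suslin \cite{Su} on unimodular rows. The difficulty is to remove the denominators. Doing so forces us to raise the equations to powers, and in characteristic zero powers do not commute with elementary operations. Lemma~\ref{step} overcomes this.

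Section 2 contains the main result and its applications. Theorem~\ref{nonadditive} answers the additivity question in the negative: for edge ideals the difference $\ara I+\ara J-\ara(I+J)$ can be arbitrarily large, over every field. Our examples do not decide the special case asked in \cite{BPW}. For a shellable complex $\Delta$, pure or not, Theorem~\ref{shellable} shows that $\ara I_\Delta\leq \pd S/I_\Delta+1$. We do not know whether the additional equation is ever needed. It is not needed for the proper skeleta of a pure shellable complex (Theorem~\ref{skeleton}).

\section{Construction of equations for an intersection of two ideals}

In what follows $K$ is a field or the ring of integers, and $S=K[x_1,\ldots,x_n]$. Statements on depth and projective dimension refer to the case of a field. All rings are commutative. This section is devoted to the following result.

\begin{Theorem}\label{gluing}
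Let $I$ and $Q$ be ideals of $S$, and let $u$ be a monomial such that
\[
u\in\sqrt I\qquad\text{and}\qquad I\subset\sqrt{Q+(u)}.
\]
Let $r\geq 3$ be an integer with $\ara I\leq r$ and $\ara Q\leq r-1$. Then
\[
\ara\bigl(I\cap (Q+(g))\bigr)\leq r\quad\text{for all } g\in S.
\]
\end{Theorem}

Every ideal $J$ has the same radical as $(J+(u))\cap(J:u)$. Thus the choice $I=J+(u)$, $Q=J:u$ and $g=0$ gives an inequality which resembles the depth lemma.

\begin{Corollary}\label{colon}
For every ideal $J\subset S$ and every monomial $u$,
\[
\ara J\leq\max\{\ara (J+(u)),\ \ara (J:u)+1,\ 3\}.
\]
\end{Corollary}

Nothing is added to the first term of this maximum. Hence the losses do not accumulate along a chain of ideals.

\begin{Example}
The hypothesis $I\subset\sqrt{Q+(u)}$ cannot be omitted. Take $I=(x_1,x_2,x_3)$, $Q=(x_4,x_5)$, $u=x_1$, $g=0$ and $r=3$. All other hypotheses of Theorem~\ref{gluing} hold, but $\ara (I\cap Q)\geq \pd S/(I\cap Q)=4$.
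\end{Example}

The proof of Theorem~\ref{gluing} requires several lemmas. Let $A$ be a ring. We allow two operations on a row $w=(w_1,\ldots,w_r)\in A^r$:
\begin{enumerate}
\item[(O1)] replace an entry by a positive power of it;
\item[(O2)] add to an entry an element of the ideal generated by the other entries.
\end{enumerate}
We write $w\to w'$ if $w'$ results from $w$ by finitely many such operations. In this case the ideal $(w')$ is contained in $(w)$ and has the same radical. Any sequence of operations on the image of $w$ in a residue class ring of $A$ can be lifted to a sequence of operations on $w$.

The first lemma moves a factor from one entry to another, as the matrix $\operatorname{diag}(\varepsilon,\varepsilon^{-1})$ in Whitehead's lemma does. It will be important that the receiving entry is not raised to a power.

\begin{Lemma}\label{transfer}
Let $R$ be a ring, $u\in R$ and $a,b\in uR$. Suppose that $\varepsilon\in R$ divides $u^k$, where $k\geq1$. Then for each $l>k$ there is an element $c\in bR$ such that
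\[
\varepsilon c=b^l\qquad\text{and}\qquad (a,b)\to(\varepsilon a,\,c^{k+1}).
\]
\end{Lemma}

\begin{proof}
Since $\varepsilon$ divides $b^k$ and $l>k$, there is $c\in bR$ with $\varepsilon c=b^l$. The difference $(a+c)^{k+1}-c^{k+1}$ lies in $a(a,c)^k\subset au^kR\subset \varepsilon aR$. Therefore
\[
(a,b)\to(a+c,\,b)\to(a+c,\,\varepsilon c)\to(a+c,\,-\varepsilon a)\to(c^{k+1},\,-\varepsilon a).
\]
Finally, $(y,z)\to(y-z,z)\to(y-z,y)\to(-z,y)$ for all $y,z\in R$.
\end{proof}

For the next two lemmas we fix a non-zero divisor $u\in A$, so that $A\subset A_u$. A row is called \emph{small} if all its entries belong to $uA$. Both operations preserve this property.

\begin{Lemma}\label{replace}
Let $w$ be a small row, and let $\mathfrak a$ be the ideal generated by its entries other than $w_i$. Let $z\in uA$ with $z-w_i\in\mathfrak aA_u$. Then the operations allow us to replace $w_i$ by a positive power of $z$, without changing the other entries.
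\end{Lemma}

\begin{proof}
Choose $m\geq1$ with $u^{m-1}(z-w_i)\in\mathfrak a$. As $z,w_i\in uA$, the difference $z^m-w_i^m$ is a multiple of this element. Now apply (O1) and then (O2).
\end{proof}

Let $p\in (A_u)^r$. A \emph{model} of $p$ is a small row $w\in A^r$ of the form
\[
w_i=u^{a_i}p_i^{m_i}\quad\text{with } a_i\in\ZZ \text{ and } m_i\geq 1,\qquad i=1,\ldots,r.
\]
Multiplying $p$ by a power of $u$ does not change its set of models. As usual, $p$ is called unimodular if its entries generate the unit ideal.

\begin{Lemma}\label{step}
Let $r\geq3$, and let $p\in(A_u)^r$ be unimodular. Suppose that $p'$ is obtained from $p$ by adding an $A_u$-multiple of one entry to another entry. Then for each model $w$ of $p$ there is a model $w'$ of $p'$ with $w\to w'$.
\end{Lemma}

\begin{proof}
After renumbering, $p'=(q,p_2,\ldots,p_r)$ with $q-p_1\in p_3A_u$. We may assume that $p,p'\in A^r$. Set $\mathfrak b=(p_2,\ldots,p_r)A$. Since $p'$ is unimodular over $A_u$, there is $k\geq1$ with $u^k\in (q)+\mathfrak b$.

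We begin by making the first entry highly divisible by $u$. For any $j\geq 1$, Lemma~\ref{transfer} with $\varepsilon=u^j$ gives
\[
(w_1,w_2)\to\bigl(u^jw_1,\ (u^{-j}w_2^{j+1})^{j+1}\bigr).
\]
The new row is again a model of $p$, with $a_1$ increased by $j$ and with $m_1$ unchanged. So we may assume that $a_1\geq(2k+1)m_1$.

Now let $\mathfrak a=(w_2,\ldots,w_r)$. For each $i$, a power of $up_i$ lies in $w_iA$. Hence $(u\mathfrak b)^s\subset\mathfrak a$ for some $s\geq 1$. Since $((q)+\mathfrak b)^{2N+s}\subset(q^{2N})+\mathfrak b^s$, we obtain
\begin{equation}\label{linear}
u^{2kN+(k+1)s}\in(q^{2N})+\mathfrak a\quad\text{for all } N\geq1.
\end{equation}
Raising the first entry to a high power changes neither $\mathfrak a$ nor $s$. We may therefore assume that
\[
w_1=u^Dp_1^N\quad\text{with}\quad N\geq(k+1)s\quad\text{and}\quad D\geq(2k+1)N.
\]
By (\ref{linear}) we can write $u^D=dq^{2N}+\gamma$ with $d\in A$ and $\gamma\in\mathfrak a$. The element $\delta=q^N-p_1^N$ belongs to $A\cap p_3A_u$. Using (O2) we replace $w_1$ by
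\[
a=w_1+\delta\gamma=u^Dq^N-\delta dq^{2N}=u^Dq^N(1-\nu),
\]
where $\nu=u^{-D}\delta dq^N\in p_3q^NA_u$.

It remains to remove the factor $1-\nu$. Choose $e\geq1$ such that
\[
\varepsilon=u^e(1+\nu+\cdots+\nu^{m_3-1})
\]
belongs to $A$. Since $\nu^{m_3}\in w_3A_u$ and $\nu\in q^NA_u$, we have
\begin{equation}\label{eps}
\varepsilon(1-\nu)\equiv u^e \pmod{w_3A_u}\qquad\text{and}\qquad \varepsilon\equiv u^e\pmod{q^NA_u}.
\end{equation}
By the first congruence, $\varepsilon$ divides some power $u^\kappa$ in $R=A/(w_3)$, with $\kappa\geq 1$. We apply Lemma~\ref{transfer} in $R$ to the pair $(a,w_2)$, with some $l>\max\{\kappa,e\}$, and lift the operations to $A$. This produces a small row $(a',b',w_3,\ldots,w_r)$ and an element $c\in A$ with
\[
a'\equiv\varepsilon a,\qquad b'\equiv c^{\kappa+1},\qquad \varepsilon c\equiv w_2^l\pmod{w_3A}.
\]
Set $z_1=u^{D+e}q^N$ and $z_2=(u^{-e}w_2^l)^{\kappa+1}$. Both lie in $uA$, the latter because $l>e$. The first congruence in (\ref{eps}) gives $a'\equiv z_1$ modulo $w_3A_u$. In particular $q^N\in(a',w_3)A_u$, and so the second congruence gives $b'\equiv z_2$ modulo $(a',w_3)A_u$. By Lemma~\ref{replace} we can first replace $b'$ by a power of $z_2$, and afterwards $a'$ by a power of $z_1$. The result is a model of $p'$.
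\end{proof}

We shall use the following theorem of Suslin \cite[\S 7]{Su}. Let $B$ be a Noetherian ring and $r\geq\max\{3,\dim B+2\}$. Then every unimodular row of length $r$ over $B[x_1^{\pm1},\ldots,x_j^{\pm1},x_{j+1},\ldots,x_n]$ can be carried to $(1,0,\ldots,0)$ by repeatedly adding a multiple of one entry to another. In particular this holds over $S_u$, for any monomial $u$ and any $r\geq3$.

\begin{Proposition}\label{normal}
Under the hypotheses of Theorem~\ref{gluing} there are $f_1,\ldots,f_r\in S$ which generate $I$ up to radical and satisfy $f_2,\ldots,f_r\in\sqrt Q$.
\end{Proposition}

\begin{proof}
Let $v\in S^r$ be a row which generates $I$ up to radical. After raising its entries to a power we may assume that they lie in $Q+(u)$. Set $A=S/(Q:u^\infty)$. Then $u$ is a non-zero divisor on $A$, and the image $\bar v\in A^r$ of $v$ is small. Thus $\bar v$ is a model of itself.

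Since $u\in\sqrt I$, the row $v$ is unimodular over $S_u$. Suslin's theorem carries it to $(1,0,\ldots,0)$, and the same steps carry $\bar v$ to $(1,0,\ldots,0)$ over $A_u$. Applying Lemma~\ref{step} to each step we get $\bar v\to(u^a,0,\ldots,0)$ for some $a$. Lifting the operations to $S$ yields $v\to(f_1,\ldots,f_r)$ with $f_i\in Q:u^\infty$ for $i\geq2$. For such $i$ we have $u^Nf_i\in Q$ for some $N$, and also $f_i\in(v)\subset Q+(u)$. Hence $f_i^{N+1}\in Q$.
\end{proof}

The last ingredient is the construction in the proof of \cite[Theorem 1]{BT1}. Barile and Terai state it for Stanley--Reisner ideals over an algebraically closed field, and use roots of unity or the Frobenius map. With a permutation matrix in their place it works in every ring.

\begin{Lemma}\label{det}
Let $R$ be a ring, $k\geq 1$ and $f,g,y_1,\ldots,y_k\in R$. Let $h_1,\ldots,h_k$ belong to the radical of $(y_1,\ldots,y_k)$. Then the ideal
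\[
\mathfrak c=(h_1,\ldots,h_k)+f\cdot(y_1,\ldots,y_k,g)
\]
is generated up to radical by $k+1$ elements.
\end{Lemma}

\begin{proof}
Write $h_i^m=\sum_jc_{ij}y_j$ with $m\geq 1$, and let $B$ be the matrix $(h_i^mc_{ij})$. Its entries lie in $(h_1,\ldots,h_k)\cap(y_1,\ldots,y_k)$. If $y$ is the column of the $y_j$, then $By$ is the column of the $h_i^{2m}$. Let $Z$ be the permutation matrix of a cycle of length $k$, and set
\[
M=B+f\,(f\cdot \mathrm{Id}-gZ),\qquad D=\det M-f^{2k}.
\]
Since $\det(f\cdot \mathrm{Id}-gZ)=f^k-g^k$, we have $D\equiv-f^kg^k$ modulo the entries of $B$. Thus $D$ and the $k$ entries of $My$ belong to $\mathfrak c$.

Let $P$ be a prime ideal containing these $k+1$ elements. If $f\in P$, then the entries of $By$ lie in $P$, and so $\mathfrak c\subset P$. If $f\notin P$, then $\det M\notin P$, and therefore all $y_j$ lie in $P$. In this case $P$ contains the $h_i$ and the entries of $B$. Hence it contains $f^kg^k$, and again $\mathfrak c\subset P$.
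\end{proof}

\begin{proof}[Proof of Theorem~\ref{gluing}]
Choose $f_1,\ldots,f_r$ as in Proposition~\ref{normal}, and let $y_1,\ldots,y_{r-1}$ generate $Q$ up to radical. By Lemma~\ref{det} the ideal
\[
\mathfrak c=(f_2,\ldots,f_r)+f_1\cdot(y_1,\ldots,y_{r-1},g)
\]
has arithmetical rank at most $r$. Since $f_2,\ldots,f_r\in\sqrt Q$, a prime ideal contains $\mathfrak c$ if and only if it contains $I$ or $Q+(g)$. So $\mathfrak c$ and $I\cap(Q+(g))$ have the same radical.
\end{proof}

\section{Classes of monomial ideals defined by few equations}

In this section we derive the general bound for monomial ideals. We apply it first to shellable complexes and then to sums of edge ideals.

A \emph{prime filtration} of a proper monomial ideal $I$ is a chain
\[
I=I_0\subset I_1\subset\cdots\subset I_m=S
\]
in which $I_j=I_{j-1}+(u_j)$ for a monomial $u_j$, and $P_j=I_{j-1}:u_j$ is generated by variables. Following \cite{HVZ}, $\fdepth S/I$ is the largest value of $n-\max_j\height P_j$ among all prime filtrations of $I$. It does not depend on $K$, and the depth lemma gives $\fdepth S/I\leq\depth S/I$.

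\begin{Theorem}\label{main}
Every proper monomial ideal $I\subset S$ satisfies
\[
\ara I\leq n-\fdepth S/I+1.
\]
\end{Theorem}

\begin{proof}
Fix a prime filtration and set $c=\max_j\height P_j$. We have to show that $\ara I\leq c+1$. If $c\leq1$, then $\sqrt I=P_1\cap\cdots\cap P_m$ is principal. If $c\geq2$, then Corollary~\ref{colon} gives $\ara I_{j-1}\leq\max\{\ara I_j,c+1\}$ for all $j$. Since $\ara I_m=1$, the assertion follows by descending induction.
\end{proof}

Let $I_\Delta$ denote the Stanley--Reisner ideal of a simplicial complex $\Delta$ on $[n]$. We admit the void complex, which has no faces and whose ideal is $S$. For $F\subset[n]$ we put $x_F=\prod_{i\in F}x_i$ and $P_F=(x_i: i\notin F)$. We say that a complex $\Delta'$ arises from a subcomplex $\Delta$ by \emph{attaching the interval} $[R,F]$ if
\[
\Delta'\setminus\Delta=[R,F]=\{G: R\subseteq G\subseteq F\}.
\]
In this case $F$ is the only facet of $\Delta'$ containing $R$, so that
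\[
I_\Delta=I_{\Delta'}+(x_R)\qquad\text{and}\qquad I_{\Delta'}:x_R=P_F.
\]
Thus successive attachments give a prime filtration, as observed by Dress \cite{Dr} for shellings.

\begin{Corollary}\label{intervals}
Suppose that a non-void complex $\Delta$ on $[n]$ is built from the void complex by successively attaching intervals $[R,F]$ with $|F|\geq t$. Then $\fdepth S/I_\Delta\geq t$, and hence $\ara I_\Delta\leq n-t+1$.
\end{Corollary}

Shellability is understood in the sense of Bj\"orner and Wachs \cite{BW}, so purity is not required. An order $F_1,\ldots,F_m$ of the facets is a shelling if, for each $j$, the complex generated by $F_1,\ldots,F_j$ arises from the one generated by $F_1,\ldots,F_{j-1}$ by attaching an interval $[R_j,F_j]$.

\begin{Theorem}\label{shellable}
Let $\Delta$ be a shellable complex on $[n]$, and let $c$ be the largest height of a minimal prime ideal of $I_\Delta$. Then $c\leq\ara I_\Delta\leq c+1$. In particular, over every field,
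\[
\pd S/I_\Delta\leq\ara I_\Delta\leq\pd S/I_\Delta+1.
\]
\end{Theorem}

\begin{proof}
The lower bound is Krull's height theorem. Every facet has at least $n-c$ elements, so the upper bound follows from Corollary~\ref{intervals}. The same corollary gives $\depth S/I_\Delta\geq n-c$, and therefore $\pd S/I_\Delta=c$.
\end{proof}

So far we have used Theorem~\ref{gluing} only with $g=0$. The freedom to choose $g$ yields the exact value for the skeleta $\Delta_{\leq t}=\{G\in\Delta:|G|\leq t\}$.

\begin{Theorem}\label{skeleton}
Let $t\geq 0$, and let $\Delta$ be a shellable complex on $[n]$ all of whose facets have more than $t$ elements. Then the Stanley--Reisner ideal of $\Delta_{\leq t}$ is a set-theoretic complete intersection.
\end{Theorem}

\begin{proof}
The ideal in question has height $r=n-t$. The complex $\Gamma=\Delta_{\leq t+1}$ is pure, and it is shellable by \cite[Theorem 2.9]{BW}. Let $F_1,\ldots,F_m$ be a shelling of $\Gamma$ with intervals $[R_j,F_j]$. If $r\leq2$, then $I_\Gamma$ is generated by $r-1$ elements. Together with $\sum_jx_{F_j}$ they generate the ideal of $\Delta_{\leq t}$ up to radical, because $x_{F_i}x_{F_j}\in I_\Gamma$ for $i\neq j$.

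Assume that $r\geq3$. Let $J_j$ be the ideal of the complex of all proper subsets of $F_1,\ldots,F_j$. Then $J_0=S$, the ideal $J_m$ is that of $\Delta_{\leq t}$, and
\[
J_j=J_{j-1}\cap\bigl(P_{F_j}+(x_{F_j})\bigr).
\]
The set $R_j$ lies in no earlier facet, so $x_{R_j}\in J_{j-1}$. A subset of $F_j$ which does not contain $R_j$ has at most $t$ elements and lies in an earlier facet. Hence $J_{j-1}\subset P_{F_j}+(x_{R_j})$. Since $P_{F_j}$ has $r-1$ generators, Theorem~\ref{gluing} and induction on $j$ show that $\ara J_j\leq r$.
\end{proof}

We now come to sums of ideals in disjoint sets of variables. Recall that the edge ideals of graphs are the Stanley--Reisner ideals of flag complexes.

\begin{Theorem}\label{nonadditive}
For every $k\geq1$ there are edge ideals $I$ and $J$ in disjoint sets of variables such that, over every field,
\[
\ara (I+J)\leq\ara I+\ara J-k.
\]
\end{Theorem}

The arithmetical rank of $I$ will be large because of $2$-torsion in homology, and that of $J$ because of $3$-torsion. Both disappear in the join of the two complexes. To take advantage of this we have to turn contractibility into a prime filtration.

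We write $\Delta\nearrow\Delta'$ if $\Delta'$ is built from $\Delta$ by attaching intervals $[R,F]$ with $\emptyset\neq R\neq F$. Each such attachment is a composition of \emph{elementary expansions}, in which $|F\setminus R|=1$. Thus $\Delta\nearrow\Delta'$ means that $\Delta'$ collapses to $\Delta$. A complex is \emph{collapsible} if it collapses to a vertex. We need three classical facts on finite simplicial complexes.
\begin{enumerate}
\item[(T1)] A contractible complex can be transformed into a vertex by finitely many elementary expansions and their inverses (Whitehead \cite{Wh}).
\item[(T2)] The relation $\Delta\nearrow\Delta'$ is preserved by any stellar subdivision of $\Delta'$, when $\Delta$ is given the induced subdivision (Whitehead \cite{Wh}).
\item[(T3)] If a subcomplex $\Delta$ of $E$ is a topological retract of $E$, then, after finitely many stellar subdivisions of $E$ at faces outside $\Delta$, there is a simplicial retraction onto $\Delta$. This is a case of Zeeman's relative simplicial approximation theorem \cite{Ze}.
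\end{enumerate}

Let $\Delta$ be a complex on a set $V$, and let $\pi\colon V\times[m]\to V$ be the projection. We define
\[
\Delta[m]=\{G\subset V\times[m]:\pi(G)\in\Delta\}.
\]
Its ideal is the expansion of $I_\Delta$ in the sense of Bayati and Herzog \cite{BaH}. Note that $\Delta[m][m']\cong\Delta[mm']$. For a vertex $v$, a face $F$ or a subcomplex $E$, we denote by $v_i$, $F_i$ and $E_i$ their copies on $V\times\{i\}$. We identify $\Delta$ with $\Delta_1$.

\begin{Lemma}\label{blowup}
Let $\Delta$ be a simplicial complex.
\begin{enumerate}
\item[(a)] If $E$ is a non-void subcomplex of $\Delta$, then $E[2]\cup\Delta_2\nearrow\Delta[2]$. In particular, $\Delta\nearrow\Delta[m]$ whenever $m$ is a power of $2$.
\item[(b)] Suppose that $\Delta'$ arises from $\Delta$ by attaching $[R,R\cup\{v\}]$, where $v\notin R$. Then $\Delta'[m]$ is built from $\Delta[m]$ by attaching the intervals $[G,G\cup\pi^{-1}(v)]$ with $\pi(G)=R$, in order of increasing $|G|$.
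\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The faces to be added are partitioned by the intervals
\[
[\,T_1\cup(F\setminus T)_2,\ T_1\cup F_2\,],\qquad F\in\Delta\setminus E,\quad \emptyset\neq T\subseteq F.
\]
Order them first by $|F|$ and then by $|T|$. A subset of $T_1\cup F_2$ outside this interval either projects onto a proper subset of $F$, or projects onto $F$ and meets $F_1$ in a proper subset of $T_1$. In both cases it is already present. For the last assertion take $E=\{\emptyset\}$, interchange the two copies, and iterate.

(b) The intervals partition $\Delta'[m]\setminus\Delta[m]$. A subset of $G\cup\pi^{-1}(v)$ which does not contain $G$ lies in an earlier interval if its projection contains $R$, and in $\Delta[m]$ otherwise.
\end{proof}

The next lemma adapts an argument of Dierker \cite{Di} for products with an interval.

\begin{Lemma}\label{double}
Let $C\subset E\subset Y$ be non-void complexes with $C\nearrow E$ and $C\nearrow Y$. If $E$ is collapsible, then so is $Y[2]$.
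\end{Lemma}

\begin{proof}
It suffices to show that
\[
E_1\ \nearrow\ E_1\cup C[2]\ \nearrow\ E_1\cup C[2]\cup Y_2\ \nearrow\ E[2]\cup Y_2\ \nearrow\ Y[2].
\]
The first relation holds because $E_1\cap C[2]=C_1\nearrow C[2]$. The second holds because $(E_1\cup C[2])\cap Y_2=C_2\nearrow Y_2$. The last one is Lemma~\ref{blowup}(a).

For the third, write $C\nearrow E$ as a sequence of elementary expansions $[R,R\cup\{v\}]$. Lemma~\ref{blowup}(b) gives a chain of complexes from $C[2]$ to $E[2]$, with intervals $[G,G\cup\{v_1,v_2\}]$. Take the union of each member of this chain with $E_1\cup Y_2$. This affects only the intervals with $G=R_1$ or $G=R_2$. They become
\[
[R_1\cup\{v_2\},R_1\cup\{v_1,v_2\}]\quad\text{and}\quad[R_2\cup\{v_1\},R_2\cup\{v_1,v_2\}],
\]
and these are elementary expansions.
\end{proof}

\begin{Proposition}\label{contractible}
Let $C$ be a contractible complex. Then $C[m]$ is collapsible for some power $m$ of $2$.
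\end{Proposition}

\begin{proof}
Call a complex \emph{good} if it satisfies the conclusion. A vertex is good. By (T1) it is enough to show that, for an elementary expansion $C\nearrow C'$, the complex $C$ is good if and only if $C'$ is good. One direction is clear, since $C[m]\nearrow C'[m]$ by Lemma~\ref{blowup}(b).

Conversely, let $E=C'[m]$ be collapsible, with $m$ a power of $2$. By Lemma~\ref{blowup}(a) we have $C\nearrow E$, so $C$ is a retract of $E$. By (T3) we may subdivide $E$ so that there is a simplicial retraction $\rho\colon E\to C$. By (T2) the complex $E$ remains collapsible, and still $C\nearrow E$. Let $s$ be a power of $2$ exceeding the number of vertices of $E$. Choose labels $i(w)\in[s]$ for these vertices, equal to $1$ on $C$, such that the map $w\mapsto(\rho(w),i(w))$ is injective. This map identifies $E$ with a subcomplex of $Y=C[s]$ containing $C$. Since $C\nearrow Y$, Lemma~\ref{double} shows that $Y[2]\cong C[2s]$ is collapsible.
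\end{proof}

The lower bound which we need is an instance of the \'etale cohomology method of Bruns and Schw\"anzl \cite{BS} and Yan \cite{Ya}. We include the short argument, and refer to \cite{Mi} for the standard facts it uses.

\begin{Lemma}\label{lower}
Let $\Delta$ be a complex on $[n]$ with $H^1(\Delta;\ZZ/\ell)\neq0$ for some prime number $\ell$. Then $\ara I_\Delta\geq n-2$ over every field $K$.
\end{Lemma}

\begin{proof}
If $K$ has characteristic $\ell$, then $\depth S/I_\Delta\leq2$ by Hochster's formula \cite[Theorem 5.3.8]{BH}, and Lyubeznik's inequality applies. Otherwise we may assume that $K$ is algebraically closed, and we use \'etale cohomology with coefficients in $\ZZ/\ell$. Let $X=V(I_\Delta)\subset\mathbb A^n$, $U=\mathbb A^n\setminus X$ and $Y=\Proj S/I_\Delta$.

The open sets $x_i\neq0$ cover $Y$. The nerve of this cover is $\Delta$, and all its non-empty intersections are connected. Hence $H^1(\Delta;\ZZ/\ell)$ is the first \v Cech cohomology group of the cover, and it embeds into $H^1(Y)$. For the $\mathbb G_m$-torsor $X\setminus\{0\}\to Y$, the direct images with compact support are $\ZZ/\ell$ in degrees $1$ and $2$, and zero otherwise. By the Leray spectral sequence, $H^1(Y)$ embeds into $H^2_c(X\setminus\{0\})=H^2_c(X)$. As $n\geq3$, the long exact sequence of $X\subset\mathbb A^n$ gives $H^3_c(U)\neq0$. So $H^{2n-3}(U)\neq0$ by Poincar\'e duality.

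On the other hand, $U$ is a union of $r=\ara I_\Delta$ affine open sets, so that $H^i(U)=0$ for $i>n+r-1$. Thus $r\geq n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonadditive}]
Let $\Gamma$ and $\Sigma$ be triangulations of the spaces obtained by attaching a disk to a circle by a map of degree $2$ and of degree $3$, respectively. After a barycentric subdivision both are flag complexes. Their only non-zero reduced integral homology groups are $H_1(\Gamma)=\ZZ/2$ and $H_1(\Sigma)=\ZZ/3$. The join $C=\Gamma*\Sigma$ is simply connected, and it is acyclic by the K\"unneth formula. Hence it is contractible. By Proposition~\ref{contractible} there is a power $m$ of $2$ such that $C[m]$ is collapsible.

Let $t\geq k+5$ be a power of $2$. The complexes $\Gamma[mt]$ and $\Sigma[mt]$ are flag. Let $I$ and $J$ be their ideals, in $n'$ and $n''$ variables, respectively. These complexes collapse to $\Gamma$ and $\Sigma$, so Lemma~\ref{lower} gives
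\[
\ara I+\ara J\geq n'+n''-4.
\]
Here it does not matter whether an ideal is considered in its own variables or in all of them, since the remaining variables can be set to zero.

The sum $I+J$ is the ideal of $\Gamma[mt]*\Sigma[mt]\cong C[m][t]$. The complex $C[m]$ is built from the void complex by attaching intervals of the form $[R,R\cup\{v\}]$ with $v\notin R$. By Lemma~\ref{blowup}(b), $C[m][t]$ is built by attaching intervals whose largest faces have at least $t$ elements. Corollary~\ref{intervals} now yields
\[
\ara(I+J)\leq n'+n''-t+1\leq\ara I+\ara J-k.\qedhere
\]
\end{proof}

The same complexes show that $\fdepth$ cannot be replaced by $\depth$ in Theorem~\ref{main}, even if a larger constant is allowed.

\begin{Example}
Let $K=\mathbb Q$, let $\Gamma$ be as in the preceding proof, and let $\Delta=\Gamma[m]$ with $m$ a power of $2$. Denote by $n$ the number of vertices of $\Delta$. The complex $\Delta$ is acyclic over $\mathbb Q$. If $G$ is a non-empty face with $|G|<m$, then any vertex of $\pi^{-1}(\pi(G))\setminus G$ is a cone point of the link of $G$. Hochster's formula therefore gives $\depth S/I_\Delta\geq m$. By Lemma~\ref{lower} we conclude that $\ara I_\Delta-\pd S/I_\Delta\geq m-2$.
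\end{Example}

\begin{thebibliography}{BPW}

\bibitem[BT1]{BT1} M. Barile, N. Terai, Arithmetical ranks of Stanley--Reisner ideals of simplicial complexes with a cone, Comm. Algebra {\bf 38} (2010).

\bibitem[BT2]{BT2} M. Barile, N. Terai, The Stanley--Reisner ideals of polygons as set-theoretic complete intersections, Comm. Algebra {\bf 39} (2011).

\bibitem[BPW]{BPW} M. Batavia, V. Pandey, U. Walther, On the arithmetic rank and cohomological dimension of some residual intersections, arXiv:2610.25680.

\bibitem[BaH]{BaH} S. Bayati, J. Herzog, Expansions of monomial ideals and multigraded modules, Rocky Mountain J. Math. {\bf 44} (2014).

\bibitem[BW]{BW} A. Bj\"orner, M. Wachs, Shellable nonpure complexes and posets I, Trans. Amer. Math. Soc. {\bf 348} (1996).

\bibitem[BH]{BH} W. Bruns, J. Herzog, Cohen--Macaulay rings, revised edition, Cambridge University Press, 1998.

\bibitem[BS]{BS} W. Bruns, R. Schw\"anzl, The number of equations defining a determinantal variety, Bull. London Math. Soc. {\bf 22} (1990).

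\bibitem[Di]{Di} P. Dierker, Note on collapsing $K\times I$ where $K$ is a contractible polyhedron, Proc. Amer. Math. Soc. {\bf 19} (1968).

\bibitem[Dr]{Dr} A. Dress, A new algebraic criterion for shellability, Beitr\"age Algebra Geom. {\bf 34} (1993).

\bibitem[HVZ]{HVZ} J. Herzog, M. Vladoiu, X. Zheng, How to compute the Stanley depth of a monomial ideal, J. Algebra {\bf 322} (2009).

\bibitem[Ki]{Ki} K. Kimura, Arithmetical rank of Cohen--Macaulay squarefree monomial ideals of height two, J. Commut. Algebra {\bf 3} (2011).

\bibitem[KT]{KT} K. Kimura, N. Terai, Binomial arithmetical rank of edge ideals of forests, Proc. Amer. Math. Soc. {\bf 141} (2013).

\bibitem[KTY]{KTY} K. Kimura, N. Terai, K. Yoshida, Arithmetical rank of squarefree monomial ideals of small arithmetic degree, J. Algebraic Combin. {\bf 29} (2009).

\bibitem[KW]{KW} M. Kummini, U. Walther, \'Etale cohomological dimension, a conjecture of Lyubeznik and bounds for arithmetic rank, arXiv:1011.6648.

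\bibitem[Ly]{Ly} G. Lyubeznik, On the local cohomology modules $H^i_{\mathfrak a}(R)$ for ideals $\mathfrak a$ generated by monomials in an $R$-sequence, in: Complete intersections, Lecture Notes in Math. {\bf 1092}, Springer, 1984.

\bibitem[Mi]{Mi} J. S. Milne, \'Etale cohomology, Princeton University Press, 1980.

\bibitem[SV]{SV} T. Schmitt, W. Vogel, Note on set-theoretic intersections of subvarieties of projective space, Math. Ann. {\bf 245} (1979).

\bibitem[Su]{Su} A. A. Suslin, On the structure of the special linear group over polynomial rings, Math. USSR Izv. {\bf 11} (1977).

\bibitem[Va]{Va} M. Varbaro, Symbolic powers and matroids, Proc. Amer. Math. Soc. {\bf 139} (2011).

\bibitem[Wh]{Wh} J. H. C. Whitehead, Simplicial spaces, nuclei and $m$-groups, Proc. London Math. Soc. (2) {\bf 45} (1939).

\bibitem[Ya]{Ya} Z. Yan, An \'etale analog of the Goresky--MacPherson formula for subspace arrangements, J. Pure Appl. Algebra {\bf 146} (2000).

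\bibitem[Ze]{Ze} E. C. Zeeman, Relative simplicial approximation, Proc. Cambridge Philos. Soc. {\bf 60} (1964).

\end{thebibliography}
\end{document}
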